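\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\phi}{\varphi}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Recognizing Weak Embeddings in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an algorithm that decides whether a self-touching two-dimensional object in space can be pulled apart. A map $\phi:K\to M$ from a simplicial complex to a manifold is a \textbf{weak embedding} if it is a uniform limit of embeddings. For simplicial maps of graphs into surfaces, Akitaya, Fulek, and T\'oth recognize weak embeddings in $O(n\log n)$ time. One dimension higher, the problem contains both the embeddability of 2-complexes in $\R^3$ and the flat-foldability of crease patterns. It is not evident that it is decidable, because the approximating embeddings may be crumpled and knotted at arbitrarily small scales.

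We prove that the problem is decidable for all simplicial maps from 2-complexes to 3-manifolds, and NP-complete when $K$ is a surface. In particular, recognizing weakly simple polyhedra in $\R^3$ is NP-complete. Both results follow from a characterization: $\phi$ is a weak embedding if and only if some embedding keeps every point of $K$ in the same dual cells as $\phi$ does. We obtain such an embedding from an arbitrary approximation by \emph{local operations} that cut out the crumpled and knotted parts, and we use linking numbers to show that the remaining pieces fit together.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A sheet of paper that has been folded flat occupies some points of space several times. So does a polyhedral model in which two walls touch, or in which a thin tube has been rounded to a segment. Such an object is physically meaningful if an arbitrarily small perturbation separates its layers. Let $K$ be a finite simplicial complex and $M$ a manifold with a metric. An \textbf{embedding} of $K$ into $M$ is a continuous injective map. A continuous map $\phi:K\to M$ is a \textbf{weak embedding} if for every $\eps>0$ some embedding $\psi$ satisfies $\|\phi-\psi\|<\eps$, where $\|\phi-\psi\|$ is the largest distance between $\phi(y)$ and $\psi(y)$.

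This definition quantifies over all $\eps$ and over embeddings of unbounded complexity. For a graph in a surface, an elementary argument turns it into a finite question: the edges of an approximation can be straightened so that they cross each strip of a fixed strip system once~\cite{CEX15,AFT19}. Straightening fails in space. An arc close to a segment may be tied in one long prime knot, the same may happen to a tube with other tubes inside it, and overlapping sheets may be crumpled into each other. We show that these complications never help.

\medskip\noindent\textbf{Problem Statement and Results.}
Let $T$ be a triangulation of a closed 3-manifold $M$, orientable or not. Let $K$ have dimension at most 2, and let $\phi:K\to T$ be a simplicial map. The map may collapse edges and triangles. We write a point $x\in M$ in barycentric coordinates $(x_v)$, indexed by the vertices of $T$. The \textbf{dual cell} of a simplex $\sigma$ of $T$ and its preimage are
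\[
\sigma^*=\{x\in M:\ x_v=\max\nolimits_w x_w\text{ for every vertex $v$ of }\sigma\},
\qquad K_\sigma=\phi^{-1}(\sigma^*).
\]
The dual cell of a tetrahedron is a point, and its preimage is empty. For a triangle $t$, the cell $t^*$ is an arc, and $K_t$ has one point in each triangle of $K$ that is mapped onto $t$. We call these triangles the \textbf{sheets} over $t$. For an edge $e$, the cell $e^*$ is a disk bounded by the arcs $t^*$ with $t\supset e$. Its preimage $K_e$ is a graph in which the points of these sets $K_t$ are leaves. For a vertex $v$, the cell $v^*$ is a ball bounded by the disks $e^*$ with $e\ni v$, and $K_v$ is a 2-complex containing the graph $\Lambda_v=\bigcup_{e\ni v}K_e$.

A \textbf{layout} is an embedding of the graph $\bigcup_e K_e$ that maps each $K_t$ into the interior of $t^*$ and the rest of each $K_e$ into the interior of $e^*$. Combinatorially, it consists of a linear order of the sheets over each triangle and a compatible plane embedding of each graph $K_e$. A layout is \textbf{extendable at $v$} if its restriction $\Lambda_v\to\partial v^*$ extends to an embedding $K_v\to v^*$ that maps $K_v\setminus\Lambda_v$ into the interior of the ball. Our main results are the next two theorems.

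\begin{theorem}\label{thm:structure}
For every $T$ there is an $\eps_0>0$ such that the following are equivalent for all simplicial maps $\phi:K\to T$ with $\dim K\le 2$.
\begin{enumerate}[label={\rm(\alph*)},nosep]
\item $\phi$ is a weak embedding.
\item Some embedding $\psi$ satisfies $\|\phi-\psi\|<\eps_0$.
\item Some layout is extendable at every vertex of $T$.
\item There is a homotopy $\psi_\eps$, $0\le\eps<1$, such that $\psi_0=\phi$ and $\psi_\eps$ is an embedding for all $\eps>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main}
Consider the problem of deciding whether a given simplicial map $\phi:K\to T$ with $\dim K\le2$ is a weak embedding.
\begin{enumerate}[label={\rm(\roman*)},nosep]
\item The problem is decidable. It reduces in nondeterministic polynomial time to the embeddability of a 2-complex in $\R^3$.
\item The problem is NP-complete if $K$ is required to be a compact surface, with or without boundary. It remains NP-complete if $K$ is a disk, and if $K$ is a sphere.
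\end{enumerate}
\end{theorem}

A constant map is a weak embedding exactly when $K$ embeds in $\R^3$. So every algorithm for our problem has to solve the embeddability problem, and by part~(i) it needs only a guess of polynomial size in addition.

Call $\phi$ \textbf{nondegenerate} if it is injective on every simplex. For nondegenerate maps of surfaces, condition~(c) becomes the layer-ordering condition used in origami. Suppose that the sheets over each triangle $t$ are ordered along $t^*$. For each edge $e$ of $T$, this gives a cyclic order, along $\partial e^*$, of all sheets over the triangles containing $e$. Every interior edge of $K$ over $e$ joins two of these sheets into a pair. The orders are \textbf{noncrossing} if no two such pairs alternate, for any $e$.

\begin{corollary}\label{cor:layers}
A nondegenerate simplicial map from a compact surface to $T$ is a weak embedding if and only if its sheets admit noncrossing orders. This can be decided in polynomial time if there are at most two sheets over each triangle. It is NP-complete if there are at most three.
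\end{corollary}

\medskip\noindent\textbf{Extension to Nonsimplicial Maps.}
Let $\phi:K\to\R^3$ be linear on each simplex, with rational images of the vertices. Choose a box with $\phi(K)$ in its interior. Choose a constant number of planes for each simplex so that the image of every simplex is a union of cells of the resulting arrangement in the box. Intersect the simplices of $K$ with the preimages of the cells. This subdivides $K$ into convex cells, each mapped onto a cell of the arrangement. Pick an interior point in every cell of the arrangement, and in every cell of $K$ an interior point that is mapped to a picked point. Then $\phi$ is simplicial with respect to the two derived subdivisions. Adding a cone over the boundary of the box gives a triangulation of $S^3$. All of this takes polynomial time, and our hardness proof produces maps of this kind.

\begin{corollary}\label{cor:geo}
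It is decidable whether a simplexwise linear map from a 2-complex to $\R^3$, with rational coordinates, is a weak embedding. For triangulated surfaces, and already for spheres, the problem is NP-complete.
\end{corollary}

\medskip\noindent\textbf{Related Previous Work.}
Approximation by embeddings was studied by Sieklucki~\cite{Sie69}. For closed curves in the plane, efficient algorithms were developed in~\cite{CDPP09,CEX15,AAET17}. For arbitrary graphs in surfaces, Fulek and Kyn\v{c}l~\cite{FK18} gave the first polynomial-time algorithm, and Akitaya, Fulek, and T\'oth~\cite{AFT19} reached $O(n\log n)$ time. Our layouts are the three-dimensional counterpart of the edge orders in their strip systems. Their paper closes by relating weak embeddings to two problems about 2-complexes. The first, embeddability in some 3-manifold, is now known to be solvable in polynomial time~\cite{FT22,BFR23}. The second, embeddability in $\R^3$, is NP-hard~\cite{MRST20}, and is decidable by a theorem of Matou\v{s}ek, Sedgwick, Tancer, and Wagner~\cite{MSTW18}. That theorem is the case of constant maps in Theorem~\ref{thm:main}(i), and we use it as a subroutine. We are not aware of an earlier algorithm for general maps into $\R^3$, even when $K$ is a sphere.

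For $k$-complexes in $\R^d$ with $2d\ge3(k+1)$, Repov\v{s} and Skopenkov~\cite{RS98} characterize weak embeddings by a deleted product criterion. Melikhov~\cite{Mel02} studies the relation between conditions (a) and~(d), mainly in codimension at least three. In codimension one, the problem is undecidable for every $d\ge5$, already for constant maps~\cite{MTW11}.

Deciding whether a crease pattern has a valid layer order is NP-hard~\cite{BH96,ACD15}. Eppstein~\cite{Epp19} defines a flat folding as a piecewise isometry into the plane that is a weak embedding in $\R^3$. To pass from such a definition to layer orders, he later adds the requirement that the approximations are not crumpled away from the creases~\cite{Epp23}. Corollary~\ref{cor:layers} shows that, for patterns without mountain--valley labels, this requirement can be dropped. Statements of this kind can fail in higher dimensions: some generic maps are approximable by embeddings in a larger space but cannot be lifted to embeddings there~\cite{AM17}.

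\medskip\noindent\textbf{Outline.}
The main work is the implication (b)$\Rightarrow$(c) of Theorem~\ref{thm:structure}. We start from any sufficiently close approximation. Over the middle of each triangle we cut a hole in every sheet and fill it with a flat disk. The rest of $K$ then lies in a handlebody around the 1-skeleton of $T$. Over each edge it is the product of a graph and an interval, and we thicken it to the product of a surface and an interval. By a theorem of Waldhausen, a suitable disk across the handle meets this product only in complete cross-sections.

Because of knotting, there may be many cross-sections, and no isotopy need reduce their number. We therefore change the embedding, in the spirit of Fox's re-embedding theorem~\cite{Fox48}. In each component of the product, we discard everything between the first and the last cross-section. The key point is that the first cross-sections and the last cross-sections form the same picture in the disk, since both pictures are determined by the same linking numbers. The two sides can then be glued together.

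\medskip\noindent\textbf{Organization.}
Section~\ref{sec:pre} introduces a handle decomposition and the tools we need from 3-manifold topology. Section~\ref{sec:op} describes the operations and proves (b)$\Rightarrow$(c). Section~\ref{sec:alg} contains the recognition algorithm. Section~\ref{sec:construct} proves (c)$\Rightarrow$(d). Section~\ref{sec:surfaces} treats surfaces, and Section~\ref{sec:con} lists the questions that we leave open.

\section{Preliminaries}
\label{sec:pre}

We abbreviate ``piecewise linear'' to PL, and use general position and regular neighborhoods as in~\cite{RS72}. The sets $K_\sigma$ are subcomplexes of a derived subdivision of $K$. Following the segments that start in $\phi^{-1}(v)$ shows that $\Lambda_v$ has a two-sided collar in $K$, and that every component of $K_v$ meets $\phi^{-1}(v)$.

\subsection{Handles}

The next lemma puts coordinates on the usual handle decomposition of a triangulated manifold and on its preimage under a simplicial map (cf.~\cite{Coh67,RS72}). Let
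\[
\widetilde M=\bigcup_{\sigma\in T}\sigma\times\sigma^*\subseteq M\times M,
\qquad
\widetilde K=\bigcup_{\sigma\in T}\sigma\times K_\sigma\subseteq M\times K .
\]

\begin{lemma}\label{lem:handles}
For $0<\eps<1$, the map $h_\eps(a,b)=(1-\eps)a+\eps b$ is a homeomorphism $\widetilde M\to M$. There is a homeomorphism $k_\eps:K\to\widetilde K$, depending continuously on $\eps$, such that $\phi=h_\eps\circ(\mathrm{id}\times\phi)\circ k_\eps$.
\end{lemma}
\begin{proof}
A pair $(a,b)$ lies in $\widetilde M$ if and only if $b_v$ is a largest coordinate of $b$ whenever $a_v>0$. In that case $a$ lies in the smallest simplex containing $b$, so $h_\eps$ is well defined. Given $x\in M$, let $\theta>0$ be the unique number with $\sum_v\min(x_v,\theta)=\eps$, and put
\[
a_v=\frac{\max(x_v-\theta,0)}{1-\eps},\qquad b_v=\frac{\min(x_v,\theta)}{\eps}.
\]
Then $(a,b)\in\widetilde M$ and $h_\eps(a,b)=x$. Every preimage $(a,b)$ of $x$ satisfies these formulas with $\theta=\eps\max_v b_v$. So $h_\eps$ is a continuous bijection between compact metric spaces.

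For $y\in K$, let $x=\phi(y)$ and $(a,b)=h_\eps^{-1}(x)$. The points $x$ and $b$ have the same nonzero coordinates. Obtain $y'\in K$ by multiplying each nonzero barycentric coordinate $y_p$ by $b_{\phi(p)}/x_{\phi(p)}$. Then $\phi(y')=b$. The factors are at most $1/\eps$, so $y'$ is continuous in $y$ and $\eps$. Put $k_\eps(y)=(a,y')$. This map is bijective: from $(a,y')\in\widetilde K$ we compute $x=h_\eps(a,\phi(y'))$ and undo the scaling.
\end{proof}

Until the end of Section~\ref{sec:op}, we identify $M$ with $\widetilde M$ and $K$ with $\widetilde K$ by means of $\eps=1/2$, and we use the PL structures of $\widetilde M$ and $\widetilde K$. The set $\sigma\times\sigma^*$ is a handle of index $\dim\sigma$. A point $(a,b)$ lies in the same dual cells of $M$ as $a$ does. In these coordinates, a sheet over $t$ means a set $t\times\{p\}$ with $p\in K_t$.

On each triangle $t$, let the \textbf{radius} $r$ grow linearly along rays, from $0$ at the barycenter to $3$ on $\partial t$. It is thereby defined on the 2-handle $t\times t^*$ and on the sheets. Let $H$ be the union of the 0-handles, the 1-handles, and the parts $1\le r\le3$ of the 2-handles. The last parts are only collars, so $H$ is a handlebody, possibly nonorientable. Let $K^0=\phi^{-1}(H)$.

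Parametrize each edge $e=uv$ by $s\in[-4,4]$, from $u$ to $v$. For $|s|<4$, let $D_e(s)$ be the disk $\{s\}\times e^*$, extended radially through the adjacent 2-handles down to $r=1$. These disks are properly embedded in $H$ and form a product $D_e\times(-4,4)$. Its preimage under $\phi$ is a product $L_e\times(-4,4)$, where the graph $L_e$ is a copy of $K_e$. The leaves of $L_e$ at $r=1$ are its \textbf{terminals}. The disks $D_e(0)$ are the parts of the two-dimensional dual cells in $H$. They cut $H$ into balls $H_v$, the parts of the three-dimensional dual cells.

\subsection{Disks and Products in 3-Manifolds}

A properly embedded surface $F$ in a 3-manifold is \textbf{incompressible} if every disk that meets $F$ exactly in its boundary has the same boundary as some disk in $F$. We use three classical facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} (Bing~\cite{Bin59}.) Every embedding of a finite 2-complex into a triangulated 3-manifold is a uniform limit of PL embeddings.
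\item\label{F2} (Alexander's theorem and its standard consequences; see~\cite{Hem76}.) A PL 2-sphere in $S^3$ bounds a ball on each side, and a PL 2-sphere in a handlebody bounds a ball. Hence, if two systems of disjoint properly embedded PL disks in $H$ have the same boundaries, a homeomorphism of $H$ that fixes $\partial H$ carries one system to the other.
\item\label{F3} (Waldhausen~\cite[Proposition~3.1 and Corollary~3.2]{Wal68}.) Let $\Sigma$ be a compact connected orientable surface with nonempty boundary, and let $I$ be a compact interval. Let $F\subseteq\Sigma\times\operatorname{int}I$ be a connected orientable incompressible surface with nonempty boundary, and suppose that no circle of $\partial F$ bounds a disk in $\partial\Sigma\times I$. Then $F$ is an annulus parallel into $\partial\Sigma\times I$, or $F$ is isotopic to a \textbf{level} $\Sigma\times\{s\}$.
\end{enumerate}

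Waldhausen shows that an incompressible surface whose boundary lies in the top of a product is parallel to a subsurface of the top. Form~\ref{F3} results from counting $\partial\Sigma\times I$ as part of the top. Applying it repeatedly shows that finitely many disjoint surfaces of the second kind can be made into levels by one isotopy.

We also use the standard \textbf{disk swap}. Let $D$ be a properly embedded disk, and let $Q$ be a disk with $Q\cap D=\partial Q\subseteq\operatorname{int}D$. Swapping along $Q$ replaces the subdisk of $D$ bounded by $\partial Q$ with a slightly displaced copy of $Q$. The result is a properly embedded disk with the same boundary as $D$.

\section{Operations}
\label{sec:op}

In this section we prove (b)$\Rightarrow$(c) of Theorem~\ref{thm:structure}. Let $\psi$ be an embedding with $\|\phi-\psi\|<\eps_0$. By~\ref{F1}, we may assume that $\psi$ is PL and in general position. Closeness is used only in Lemma~\ref{lem:normal}. Each use there says that if $\phi(y)$ lies in one of finitely many fixed compact subsets of $M$, then $\psi(y)$ lies in a fixed neighborhood of that subset. Thus $\eps_0$ depends only on $T$.

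\subsection{Normal Form}

Consider a PL embedding $\psi:K\to M$ together with pairwise disjoint properly embedded PL disks $D_e^j\subseteq H$, one for each edge $e$ and each $j\in\{-2,-1,0,1,2\}$. They are in \textbf{normal form} if the following hold.

\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} On the part $r\le1$ of each sheet $t\times\{p\}$, we have $\psi(a,p)=(a,z_p)$ for an interior point $z_p$ of $t^*$. The rest of $K$ is mapped into the interior of $H$.
\item\label{N2} $\partial D_e^j=\partial D_e(j)$ and $\psi^{-1}(D_e^j)\subseteq L_e\times(j-\frac12,j+\frac12)$.
\item\label{N3} For each vertex $v$ there is a compact connected set $O_v\subseteq H$ that contains $\psi(\phi^{-1}(v))$ and a point of $\partial H$ in the 0-handle of $v$. It is disjoint from all the sets $D_e^j$, $\psi(L_e\times[-3,3])$, and $\partial D_e\times[-3,3]$.
\end{enumerate}

We will cut along the middle disk $D_e^0$. The other four disks record how $\psi$ advances along $e$, which is needed in Lemma~\ref{lem:match}. Initially $D_e^j=D_e(j)$. We apply the following operation to every triangle.

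\paragraph{\textsf{flatten}$(t)$.} Input: the embedding $\psi$, the disks $D_e^j$, and a triangle $t$.

\smallskip\noindent\textbf{Step 1: Cut holes.}
Identify $t^*$ with $[-1,1]$, and let $C$ be the convex prism $\{r\le2\}\times t^*$. The set $\psi^{-1}(\partial C)$ consists of disjoint circles in the sheets over $t$. They lie close to $r=2$ and are mapped to the lateral annulus of $C$. A \textbf{hole} is a disk in a sheet bounded by an outermost one of these circles. The part of $K$ outside the holes is mapped outside $C$.

In each sheet, exactly one hole contains the part $r\le1$; call it \textbf{central}. The image of the boundary of a hole winds around the axis $r=0$ as often under $\psi$ as under $\phi$. So it winds once if the hole is central, and zero times otherwise.

\smallskip\noindent\textbf{Step 2: Fill the holes.}
The image $\gamma$ of the boundary of a hole bounds a unique disk $\Delta_\gamma\subseteq\partial C$ that avoids the bottom of $C$. It contains the top of $C$ if the hole is central, and lies in the lateral annulus otherwise. Any two of these disks are nested or disjoint. Choose distinct numbers $\lambda_\gamma\in(\frac12,1)$ such that $\lambda_\gamma<\lambda_{\gamma'}$ whenever $\Delta_\gamma\supsetneq\Delta_{\gamma'}$. Scaling about the center of $C$, form the disks
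\[
\lambda_\gamma\Delta_\gamma\ \cup\bigcup_{\lambda_\gamma\le\lambda\le1}\lambda\gamma .
\]
They are pairwise disjoint. The disk of a central hole meets $\{r\le1\}\times t^*$ in one horizontal disk, and the other disks avoid this set. Redefine $\psi$ on each hole as a PL homeomorphism onto its disk, keeping the boundary values. On a central hole, choose it to have the form in~\ref{N1} for $r\le1$. The orientations agree by the statement on winding numbers in Step~1. Restore general position with the disks $D_e^j$ by a small move in the region $r>1$.

\smallskip\noindent\textbf{Step 3: Remove circles.}
Let $A$ be the annulus $1\le r\le\frac52$ of a sheet over $t$. Only the 15 disks $D_e^j$ with $e\subset t$ meet $\psi(A)$, and their preimages in $A$ are disjoint arcs and circles. Each of the 15 preimages has exactly one endpoint on the inner circle of $A$, so it contains exactly one arc that joins the two boundary circles. Every circle in a preimage therefore bounds a disk in $A$. While there is such a circle, take an innermost one, bounding $Q\subseteq A$, and swap the corresponding disk $D_e^j$ along $\psi(Q)$. This removes the circle, adds nothing to any preimage, and keeps the disks disjoint. Do this for every sheet over $t$.

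\smallskip\noindent\textbf{Step 4: Reparametrize.}
Let the \textbf{sector} of $D_e^j$ be the part of $A$ in $L_e\times(j-\frac12,j+\frac12)$. The 15 sectors are disjoint. The map $\psi$ has not changed on the outer circle of $A$, so each arc has both endpoints in the sector of its disk. An arc with both endpoints on the outer circle cuts off a half-disk from $A$. The half-disk avoids the arcs that join the two circles, so it meets the outer circle within that sector.

For each of the 15 disks, take its arcs, its half-disks, and the shortest arc of the outer circle in its sector that contains their outer endpoints. Small regular neighborhoods of these 15 sets are disjoint rectangles that cross $A$, and each meets $\partial A$ within its sector. A PL homeomorphism of $A$ that fixes $\partial A$ therefore moves each rectangle into its sector. Compose $\psi$ with its inverse, on every sheet over $t$.

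\begin{lemma}\label{lem:normal}
After \textsf{flatten} has been applied to every triangle, the embedding and the disks are in normal form.
\end{lemma}
\begin{proof}
The map stays injective in Step~2, because the new disks are disjoint and lie in $C$, while the rest of $K$ lies outside $C$. The original $\psi$ avoids the 3-handles, so Step~2 gives~\ref{N1}. Property~\ref{N2} holds outside the annuli $A$ by closeness, and inside them by Step~4.

For~\ref{N3}, let $O_v$ consist of a small ball around $v$ and the segment in the 0-handle from $v$ to the dual point of an incident tetrahedron. This point lies on $\partial H$. By closeness, \ref{N3} holds initially. All changes take place in the parts $r<3$ of the 2-handles, or delete pieces of disks, so it continues to hold.
\end{proof}

\begin{lemma}\label{lem:sides}
In normal form, the disks cut $H$ into one ball $B_v$ for each vertex $v$ and four balls for each edge $e=uv$, which lie in a row between $B_u$ and $B_v$. The part of $K^0\cap K_v$ outside the sets $L_e\times(-\frac52,\frac52)$ is mapped into $B_v$.
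\end{lemma}
\begin{proof}
The first claim holds for the disks $D_e(j)$, and so it holds for the disks $D_e^j$ by~\ref{F2}. By~\ref{N3}, we have $O_v\subseteq B_v$. The stated part of $K$ avoids all disks by~\ref{N2}. Each of its components contains a point of $\phi^{-1}(v)$, which is mapped into $O_v$.
\end{proof}

\subsection{Leveling a Disk}

The middle disk $D_e^0$ may still meet $\psi(K)$ in a complicated graph. The next operation replaces it by a disk that meets $\psi(K)$ in complete cross-sections.

\paragraph{\textsf{level}$(e)$.} Input: an embedding and disks in normal form, and an edge $e=uv$.

\smallskip\noindent\textbf{Step 1: Thicken.}
Obtain $\widehat H$ by attaching an outer collar to $H$, and extend all disks across it as products. Obtain the graph $L^+$ from $L_e$ and the circle $\partial D_e$ by gluing each terminal to its position given by~\ref{N1}. The map $\psi$ and the inclusion of $\partial D_e\times[-3,3]$ combine to an embedding of $L^+\times[-3,3]$ into $H$. We extend it to a PL embedding
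\[
\Psi:\Sigma\times[-3,3]\to\widehat H,
\]
where $\Sigma$ is a ribbon surface with spine $L^+$.

To do so, take for each vertex $p$ of $L^+$ a thin tube around the arc $\{p\}\times[-3,3]$. The cyclic order of the incident strips is constant along this arc. So the tube is the product of a disk and $[-3,3]$, and the strips meet it in products of radii and $[-3,3]$. Then thicken the remaining part of each strip by a two-sided collar. On the outer side of $\partial D_e\times[-3,3]$, use the full width of the collar of $\widehat H$. Thus one annulus of $\partial\Sigma\times[-3,3]$ lies in $\partial\widehat H$; call it the \textbf{outer annulus}.

Let $N$ be the image of $\Psi$, and let $N_0=\Psi(\Sigma\times(-\frac12,\frac12))$. We take the thickening so thin that
\begin{itemize}[nosep]
\item $N$ meets $\psi(K^0)\cup\partial H$ only in the image of $L^+\times[-3,3]$;
\item $N$ avoids the sets $O_w$ and the disks of all other edges; and
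\item $\Psi^{-1}(D_e^j)\subseteq\Sigma\times(j-\frac12,j+\frac12)$ for all $j$.
\end{itemize}
The disks of the other edges cut $\widehat H$ into balls, so $\Sigma$ is orientable. It may be disconnected.

\smallskip\noindent\textbf{Step 2: Minimize.}
Call a properly embedded PL disk $D\subseteq\widehat H$ \textbf{admissible} if it has the same boundary as the extended disk $D_e^0$, avoids all other disks and all sets $O_w$, meets $\psi(K^0)\cup\partial H\cup N$ only within $N_0$, and is transverse to $\partial N$. The disk $D_e^0$ is admissible after a small perturbation. Choose an admissible disk $D$ for which $D\cap\partial N$ has the fewest circles.

\smallskip\noindent\textbf{Step 3: Straighten.}
By an isotopy through admissible disks, turn every component of $D\cap N$ into a level $\Psi(\Sigma'\times\{s\})$ of a component $\Sigma'$ of $\Sigma$. Replace $D_e^0$ by $D\cap H$.

\begin{lemma}\label{lem:level}
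Step~3 can be carried out, and \textsf{level}$(e)$ preserves the normal form. Afterwards $\psi^{-1}(D_e^0)$ is a finite union of sets $L'\times\{s\}$, where $L'$ is a component of $L_e$. If $L'$ contains a terminal, then only $s=0$ occurs.
\end{lemma}
\begin{proof}
No circle of $D\cap\partial N$ bounds a disk in $\Psi(\partial\Sigma\times[-3,3])$. Otherwise a swap along an innermost such disk, which lies in $N_0$, would give an admissible disk with fewer circles.

Every component of $D\cap N$ is incompressible in $N$. Otherwise the usual innermost circle argument gives a disk $Q\subseteq N_0$ with $Q\cap D=\partial Q$ such that $\partial Q$ bounds no disk in $D\cap N$. The subdisk of $D$ bounded by $\partial Q$ then contains a circle of $D\cap\partial N$, and a swap along $Q$ again gives an admissible disk with fewer circles.

By~\ref{F3}, each component of $D\cap N$ is a boundary-parallel annulus or is isotopic to a level. Suppose that there is an annulus of the first kind. The solid torus that it cuts off lies in $N_0$, and any other component in this solid torus is also of the first kind. Pushing an innermost such annulus out of $N$ removes two circles, which contradicts minimality. So all components are isotopic to levels. An isotopy supported in a small neighborhood of $N_0$ makes them levels. It can keep $\partial D$ fixed, because $\partial D$ is already a level circle.

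The disk $D$ meets the outer annulus only in $\partial D$. So the component of $\Sigma$ that contains $\partial D_e$, and with it all terminals, has the single level $s=0$. Hence $D$ meets $\partial H$ exactly in $\partial D_e(0)$, and $D\cap H$ is a properly embedded disk in $H$. The remaining claims follow from admissibility.
\end{proof}

\subsection{Splicing}

Keep the notation of \textsf{level}$(e)$ at the end of that operation. Consider the union of $B_u$, $B_v$, and the four balls between them, including their parts of the outer collar. Identify it with a cylinder $D\times[-3,3]\subseteq\R^3$ so that $D_e^j$ lies at height $j$. By Lemma~\ref{lem:sides}, for every $p\in\Sigma$ the arc $\Psi(\{p\}\times[-3,3])$ starts in $B_u$ and ends in $B_v$. It avoids the disks of other edges, and it meets $D_e^j$ only at parameters within $\frac12$ of $j$. Therefore
\begin{equation}\label{eq:heights}
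\Psi(p,s)\text{ is below height $j$ for $s\le j-\tfrac12$, and above height $j$ for $s\ge j+\tfrac12$.}
\end{equation}
In particular, every component of $\Sigma$ has at least one level in $D$. For $p\in\Sigma$, let $s^-(p)$ and $s^+(p)$ be the parameters of the first and the last such level of its component. We obtain two embeddings of $\Sigma$ into $D$,
\[
f^-(p)=\Psi(p,s^-(p)),\qquad f^+(p)=\Psi(p,s^+(p)).
\]
They agree on the component that contains $\partial D_e$.

\begin{lemma}\label{lem:match}
There is a homeomorphism $g_e$ of $D$ with $g_e\circ f^-=f^+$. It restricts to a homeomorphism of $D\cap H$ that fixes the boundary.
\end{lemma}
\begin{proof}
Let $c$ be an oriented boundary circle of $\Sigma$ and $p$ an interior point of $\Sigma$. We claim that $f^-(c)$ winds around $f^-(p)$ as often as $f^+(c)$ winds around $f^+(p)$.

Extend the arc $\Psi(\{p\}\times[-3,3])$ to a path $\ell$ in $\R^3$ by a downward ray at its start and an upward ray at its end. Let $c_s=\Psi(c\times\{s\})$. For $|s|\le\frac32$, the circle $c_s$ lies strictly between the heights $-2$ and $2$ by~\eqref{eq:heights}. It avoids the two rays for this reason, and it avoids the arc because $\Psi$ is injective. So the linking number of $c_s$ with $\ell$ has the same value $w$ for all these $s$.

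Let $\ell^-$ follow $\ell$ up to the point $f^-(p)$ and then continue along an upward ray. The paths $\ell$ and $\ell^-$ differ only above height $-1$, and $c_{-3/2}$ lies below height $-1$. So the linking number of $c_{-3/2}$ with $\ell^-$ is also $w$. Now increase $s$ from $-\frac32$ to the first level of the component of $c$. The circle $c_s$ stays below height $0$ until it becomes $f^-(c)$, so it never meets $\ell^-$. The path $\ell^-$ crosses height $0$ only at $f^-(p)$. Hence the winding number of $f^-(c)$ around $f^-(p)$ is $w$. The same argument from above, starting with $c_{3/2}$, shows that the winding number of $f^+(c)$ around $f^+(p)$ is $w$. This proves the claim.

Take $p$ and $c$ in the same component of $\Sigma$. The winding numbers tell which boundary circle of this component is the outer one, and in which direction it runs. So $f^+\circ(f^-)^{-1}$ preserves orientation. Taking $p$ close to another boundary circle $c'$ shows that $f^-(c)$ encloses $f^-(c')$ if and only if $f^+(c)$ encloses $f^+(c')$. The regions of $D\setminus f^-(\Sigma)$ and of $D\setminus f^+(\Sigma)$ thus correspond, and corresponding regions are disks with holes bounded by corresponding circles. The map $f^+\circ(f^-)^{-1}$ preserves their boundary orientations, so it extends over each region. The extension $g_e$ is the identity on the outer collar, where $f^-=f^+$.
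\end{proof}

We apply \textsf{level} to the edges one at a time and record $g_e$ each time. Later operations change neither $\psi$ nor $D_e^0$. It remains to discard the parts between the first and last levels.

\paragraph{\textsf{splice}.} Input: the result of applying \textsf{level} to every edge.

\smallskip\noindent\textbf{Step 1: Cut.}
The disks $D_e^0$ cut $H$ into closed balls $B'_v\supseteq B_v$. Define $\psi_v:K^0\cap K_v\to B'_v$ as follows. Outside the sets $L_e\times[-3,3]$ it equals $\psi$. For an edge $e=uv$ and a component $L'$ of $L_e$ with first level $s^-$ and last level $s^+$, the map $\psi_u$ rescales $L'\times[-3,0]$ to $L'\times[-3,s^-]$ and then applies $\psi$. The map $\psi_v$ rescales $L'\times[0,3]$ to $L'\times[s^+,3]$ and then applies $\psi$.

\smallskip\noindent\textbf{Step 2: Glue.}
For each edge $e=uv$, choose a homeomorphism $d_e:D_e^0\to D_e(0)$ that fixes the boundary. For each vertex $w$, define a homeomorphism $\partial B'_w\to\partial H_w$. It is the identity on $\partial H$. On the disk $D_e^0$ of an incident edge $e=uv$, it is $d_e\circ g_e$ if $w=u$, and $d_e$ if $w=v$. Extend it to a homeomorphism $\beta_w:B'_w\to H_w$ by coning. Output the map that equals $\beta_w\circ\psi_w$ on each $K^0\cap K_w$ and equals $\psi$ on the parts $r\le1$ of the sheets.

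\begin{lemma}\label{lem:splice}
The output is an embedding under which the preimage of each dual cell $\sigma^*$ is $K_\sigma$. In particular, it restricts to a layout that is extendable at every vertex.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:sides} and~\ref{lem:level}, $\psi_w$ is an embedding into $B'_w$, and the preimage of each incident disk $D_e^0$ is $L_e\times\{0\}$. On $L_e\times\{0\}$, the two definitions of the output are $d_e\circ g_e\circ f^-$ and $d_e\circ f^+$, which agree by Lemma~\ref{lem:match}. Components with terminals are not rescaled, and $\beta_w$ fixes $\partial H$. So the definitions also agree on the circles $r=1$. The output therefore embeds each $K^0\cap K_w$ into $H_w$, and the preimage of $D_e(0)$ is $L_e\times\{0\}$. On the parts $r\le1$ of the sheets it is injective and keeps the coordinate $a$, which determines the dual cells containing a point.
\end{proof}

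This proves (b)$\Rightarrow$(c) of Theorem~\ref{thm:structure}.

\section{Algorithm and Analysis}
\label{sec:alg}

The operations of Section~\ref{sec:op} are needed only to show that a layout exists. The algorithm searches for the layout directly. It calls the algorithm of~\cite{MSTW18}, which decides whether a given finite 2-complex embeds in $\R^3$.

\paragraph{Algorithm$(\phi)$.} Input: a simplicial map $\phi:K\to T$ with $\dim K\le2$.

\smallskip\noindent\textbf{Phase 1.}
Guess a linear order of each $K_t$ along $t^*$. For each edge $e$, guess a triangulation of the disk $e^*$ that contains a subdivision of $K_e$, with the points of the sets $K_t$ on the boundary in the guessed orders and the rest of $K_e$ in the interior. The triangulations must agree on the arcs $t^*$. A plane graph can be completed to a triangulation with linear overhead. So every layout has such a description of polynomial size, up to a homeomorphism that preserves the dual cells.

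\smallskip\noindent\textbf{Phase 2.}
For each vertex $v$, assemble the disks into a triangulated sphere $S_v\supseteq\Lambda_v$. Subdivide it barycentrically twice, and subdivide $K_v$ to match. No closed triangle of $S_v$ now meets two components of $\Lambda_v$, or contains a component other than a single point. Glue $K_v$ to $S_v$ along $\Lambda_v$, and add a cone over the 1-skeleton of $S_v$ with a new apex. Call the resulting 2-complex $Y_v$.

\smallskip\noindent\textbf{Phase 3.}
Accept if the disjoint union of the complexes $Y_v$ embeds in $\R^3$.

\begin{lemma}\label{lem:gadget}
The guessed layout is extendable at $v$ if and only if $Y_v$ embeds in $\R^3$. In that case it has a PL extension.
\end{lemma}
\begin{proof}
A 2-complex embeds in $\R^3$ if and only if it embeds in $S^3$. Given an extension, regard $v^*$ as a hemisphere of $S^3$ and place the cone in the other hemisphere.

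Conversely, by~\ref{F1} we may start from a PL embedding of $Y_v$ in $S^3$. By~\ref{F2}, the sphere $S_v$ bounds two balls. One of them contains the cone, which divides it into smaller balls, each meeting $S_v$ in one triangle. Let $B$ be the other one. Let $X$ be a component of $K_v$. Since $\Lambda_v$ has a collar, $X\setminus\Lambda_v$ is connected. So $X$ lies in $B$ or in one of the smaller balls.

In the second case, $X\cap\Lambda_v$ is a union of components of $\Lambda_v$ within one triangle. It is therefore empty or a single point. We move $X$ by a PL homeomorphism from the smaller ball onto a tiny ball in $B$ that avoids the other components. If $X\cap\Lambda_v$ is a point, we let the tiny ball meet $S_v$ in a disk around this point, and keep the point fixed. Afterwards $K_v\setminus\Lambda_v$ lies in the interior of $B$. Extending the identification of $S_v$ with $\partial v^*$ over $B$ gives the required embedding.
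\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Phases~1 and~2 take nondeterministic polynomial time. A disjoint union embeds in $\R^3$ if and only if each part does. By Lemma~\ref{lem:gadget} and Theorem~\ref{thm:structure}, whose proof is completed in the next section, some run accepts if and only if $\phi$ is a weak embedding. Trying all guesses gives a deterministic algorithm.
\end{proof}

\section{Constructing an Embedding}
\label{sec:construct}

We now turn an extendable layout into arbitrarily close approximations. The idea is to shrink each dual cell and to stretch the layout along the edges and triangles of $T$.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The implications (d)$\Rightarrow$(a)$\Rightarrow$(b) are immediate, and Section~\ref{sec:op} proves (b)$\Rightarrow$(c). Assume~(c). The extensions at the vertices combine to an embedding $\psi:K\to M$ with $\psi(K_\sigma)\subseteq\sigma^*$ for all $\sigma$. So $\mathrm{id}\times\psi$ embeds $\widetilde K$ into $\widetilde M$. With the homeomorphisms of Lemma~\ref{lem:handles}, put
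\[
\psi_\eps=h_\eps\circ(\mathrm{id}\times\psi)\circ k_\eps\qquad(0<\eps<1).
\]
These maps are embeddings and depend continuously on $\eps$. If $k_\eps(y)=(a,y')$, then
\[
\psi_\eps(y)=(1-\eps)a+\eps\psi(y'),\qquad \phi(y)=(1-\eps)a+\eps\phi(y').
\]
The barycentric coordinates of these two points differ by at most $\eps$. Hence $\psi_\eps$ converges uniformly to $\phi$ as $\eps\to0$, which gives~(d).
\end{proof}

\section{Algorithm for Surfaces}
\label{sec:surfaces}

In this section $K$ is a compact surface, possibly disconnected, nonorientable, or with boundary. We first replace Phase~3 by a polynomial-time test, and then prove hardness.

\subsection{Extending a Layout}

Since $\Lambda_v$ has a two-sided collar in $K$, the complex $K_v$ is a compact surface, and $\Lambda_v$ consists of disjoint circles and arcs in its boundary. Call a component $X$ of $K_v$ \textbf{full} if $\partial X\subseteq\Lambda_v$. This includes closed components. Fix a layout, regard $\Lambda_v$ as a subset of $S_v$, and orient $S_v$.

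\begin{lemma}\label{lem:surface}
The layout is extendable at $v$ if and only if every full component $X$ of $K_v$ satisfies the following.
\begin{enumerate}[label={\rm(S\arabic*)},nosep]
\item\label{S1} $X$ has an orientation for which $\partial X$ is the oriented boundary of a compact subsurface $R_X$ of $S_v$, possibly empty or disconnected.
\item\label{S2} For every other component $X'$, the set $X'\cap\Lambda_v$ lies entirely inside or entirely outside $R_X$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a PL extension, a full component is a connected properly embedded surface in a ball. It divides the ball into two parts. Orient it as part of the boundary of one of them. This gives~\ref{S1}. Every other component lies in one of the two parts, which gives~\ref{S2}.

For the converse, we first embed the full components. We describe their intersections with a sphere that shrinks from $S_v$ to the center of the ball. Initially, the circles on this sphere are the boundaries of the full components, each labeled by its component. We maintain the following consequence of~\ref{S2}: two circles with the same label are separated by an even number of circles of any other label.

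Suppose that some label has at least two circles. Among all pairs of circles with a common label, choose one that is separated by the fewest circles. No circle separates this pair. Indeed, a separating circle with the same label would give a closer pair. A separating circle with another label would come with a second one, and these two would form a closer pair. So we can join the two circles by a band that avoids all other circles, and merge them by a saddle. This preserves the invariant. When every label has one circle left, cap the circles by disks, innermost first.

For each full component $X$ with boundary, we have built a connected planar surface with boundary $\partial X$, and these surfaces are disjoint. For a closed component, take a small sphere. Add small handles until the genus equals that of $X$. Each surface divides the ball, so one of its orientations induces the orientation of $\partial R_X$ on its boundary. By~\ref{S1} and the classification of surfaces, the given map on $\partial X$ extends to a homeomorphism from $X$ onto this surface.

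Each of these surfaces separates the ball. So two points lie in the same complementary region if no single surface separates them. By~\ref{S2}, for each component $X'$ that is not full, the set $X'\cap\Lambda_v$ lies in one region. Since $X'$ has boundary outside $\Lambda_v$, it collapses onto a graph containing $X'\cap\Lambda_v$, and it embeds into any neighborhood of this graph in $X'$, keeping $X'\cap\Lambda_v$ fixed. By general position, draw these graphs disjointly in their regions. Attach short collars along $\Lambda_v$, and thicken the other vertices and edges to small disks and thin bands, with half-twists where needed. This embeds the remaining components.
\end{proof}

The subsurface $R_X$ can only be one of the two color classes of the checkerboard coloring of $S_v\setminus\partial X$. So \ref{S1} and~\ref{S2} can be checked in polynomial time, and the problem in Theorem~\ref{thm:main}(ii) belongs to NP.

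\begin{proof}[Proof of Corollary~\ref{cor:layers}, except for hardness]
Let $\phi$ be nondegenerate. Each component of $K_v$ is a disk around a vertex of $K$, and it meets $\Lambda_v$ in one circle or one arc. So every layout satisfies \ref{S1} and~\ref{S2}. Each component of $K_e$ is an arc. For an interior edge of $K$, it joins two points of $\partial e^*$. For a boundary edge, it has a free end and can be drawn arbitrarily short. Hence given orders extend to a layout if and only if they are noncrossing, and Theorem~\ref{thm:structure} gives the characterization.

With at most two sheets over each triangle, each order is one bit. Exchanging two consecutive sheets changes whether two pairs alternate exactly when one of the sheets belongs to each pair. So the noncrossing condition is a system of linear equations over $\mathbb{Z}_2$ of polynomial size.
\end{proof}

\subsection{Hardness}

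With the characterization in hand, NP-hardness can be derived from that of flat folding~\cite{BH96,ACD15}. We give a short direct proof that needs only three sheets. Like those reductions and that of Eppstein and Mumford~\cite{EM09}, it rests on the fact that three overlapping layers cannot be ordered cyclically.

\begin{lemma}\label{lem:hard}
It is NP-hard to decide whether a nondegenerate PL map from a disk to $\R^3$, with at most three sheets over each triangle, is a weak embedding. The problem is also NP-hard for maps from a sphere.
\end{lemma}
\begin{proof}
We reduce from planar 3-SAT~\cite{Lic82}, the NP-complete problem of satisfying a formula with at most three literals per clause whose variable--clause incidence graph is planar. We may assume that every clause has $m\in\{2,3\}$ distinct variables. Take a straight-line drawing of the incidence graph in a horizontal plane, with coordinates of polynomial size. Thicken its vertices to small polygons and its edges to thin strips.

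We cover this figure by disks, which we call \textbf{layers}. The polygon of a variable $x$ is covered by two layers $a_x$ and $b_x$. The polygon of a clause is covered by $m$ layers $p_1,\dots,p_m$, with indices modulo $m$. Consider the strip of the $i$-th literal of the clause. Put $(p,q)=(p_i,p_{i+1})$. Put $(a,b)=(a_x,b_x)$ if the literal is $x$, and $(a,b)=(b_x,a_x)$ if it is $\neg x$. Cut the strip into five pieces, numbered from the clause to the variable, and extend the layers so that the pieces are covered by
\[
\{p,q\},\qquad\{p,q,a\},\qquad\{q,a\},\qquad\{q,a,b\},\qquad\{a,b\}.
\]
Along one short segment on a free side of the second piece, attach a small downward flap to $a$ and a small upward flap to $p$. In the same way, on the fourth piece attach a downward flap to $q$ and an upward flap to $b$. Every layer is still a disk. Finally, join each layer to one additional disk above the plane by a thin ribbon. The ribbons are disjoint, and each starts at a boundary segment where no other layer continues. The result is a nondegenerate map $\phi$ from a single disk, with at most three sheets over each triangle.

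Write $<$ for ``below''. Orders are noncrossing if and only if two conditions hold. First, any two layers that both continue across an edge in the plane keep their order. Second, the flaps do not cross, which means that $a<p$ in each second piece and $q<b$ in each fourth piece.

Given noncrossing orders, let $x$ be true if $a_x<b_x$ on its polygon. In each clause, $p_i<p_{i+1}$ holds for some $i$. In the strip of this literal we get $a<p<q$ in the second piece, hence $a<q<b$ in the fourth, and hence $a<b$ at the variable. So the literal is true.

Conversely, given a satisfying assignment, order each pair $a_x,b_x$ by the value of $x$. In each clause, choose a true literal $i$, and order the layers so that $p_j<p_{j+1}$ holds only for $j=i$. In the strip of this literal, use the restrictions of the order $a<p<q<b$. In every other strip we have $q<p$. There we use $q<a<p$ in the second piece, and in the fourth piece we put $q$ lowest and order $a,b$ as at the variable. These orders are noncrossing. By the first part of Corollary~\ref{cor:layers}, $\phi$ is a weak embedding if and only if the formula is satisfiable.

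For spheres, glue two copies of the disk along their boundaries and map both by $\phi$. An approximation of this map restricts to an approximation of $\phi$. Conversely, a PL approximation of $\phi$ has a two-sided collar. Pushing the interiors of the two copies slightly to opposite sides gives an approximation of the map on the sphere.
\end{proof}

This completes the proofs of Theorem~\ref{thm:main}(ii) and of Corollaries~\ref{cor:layers} and~\ref{cor:geo}.

\section{Conclusions}
\label{sec:con}

Weak embeddings of 2-complexes in 3-manifolds have a finite description: an order over each triangle, a plane graph over each edge, and an embedding into a ball over each vertex. This makes their recognition decidable, and NP-complete for surfaces. For general 2-complexes we have not determined the exact complexity. Our algorithm is no faster than the embeddability test it calls, and by Theorem~\ref{thm:main}(i) the problem belongs to NP if and only if that test does.

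\paragraph{Other Dimensions.}
We have not treated complexes that contain tetrahedra, and we expect Theorem~\ref{thm:structure} to hold for them as well. For maps into 4-manifolds our method does not apply, because the operation \textsf{level} depends on the classification of incompressible surfaces in a product. We do not know whether weak embeddings of surfaces in $\R^4$ can be recognized by an algorithm.

\end{document}
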